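\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\title{Recurrence and Suppression of Boltzmann Brains in Bohmian Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}

\begin{document}
\maketitle

\begin{abstract}
In the Bohmian version of quantum field theory on de Sitter space-time, the Fourier modes of the actual field move very simply at late times. This has been taken to show that Boltzmann brains do not occur. We determine the late-time statistics of the field in a region of given physical size. We do so for a free scalar field of any mass, on a spatial torus of any size, without ultraviolet cut-off, and for every state of finite energy. We find two things. First, along a single comoving world line, every coarse-grained history of the field almost surely recurs with positive frequency, the only exception being the conformal mass $m^2=2H^2$. Thus, contrary to the earlier conclusion, the model does contain Boltzmann brains, even functioning ones. Second, the frequency with which a coarse-grained variable flips $n$ times within a time $T$ is doubly exponentially small in $n$. We obtain the exact asymptotics of its logarithm as $T\to0$ and, for the massless field, the exact growth rate of that logarithm as $n\to\infty$. For the observed cosmological constant, four flips in one second are already far rarer than $\ee^{-S}$, where $S$ is the de Sitter entropy.
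\end{abstract}

\section{Introduction}

The late universe is expected to be, locally, in a stationary vacuum state. Does anything happen in such a state? Orthodox quantum theory tells us what a measurement would reveal, which is of little use in an era without apparatus. Yet the answer matters. A vacuum that fluctuates forever will now and then produce an observer, a ``Boltzmann brain,'' and such observers will eventually outnumber those who arose by evolution \cite{DKS}. Boddy, Carroll, and Pollack \cite{BCP} have argued that in the many-worlds view there are no such fluctuations, while Lloyd \cite{Lloyd} has found fluctuations among the decoherent histories of stationary states.

In Bohmian mechanics \cite{Bohm} there is an actual field, and what it does is a mathematical question. Goldstein, Struyve, and Tumulka \cite{GST} took up this question for a massless scalar field on de Sitter space-time with Hubble constant $H$. In the Bunch-Davies state, the Fourier modes of the field obey \cite{HAM,PSS,GST}
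\be\label{freeze}
\varphi_{\bf k}(t)=\varphi_{\bf k}(\infty)\sqrt{1+k^2\ee^{-2Ht}/H^2}\,,
\en
and Ryssens \cite{Rys} and Tumulka \cite{T16} have argued that generic states behave asymptotically in the same way. Each mode moves monotonically and comes to rest, or ``freezes.'' It was concluded in \cite{GST,T16,T18} that such a motion can neither create a brain nor make one function. As far as we know, this is where the matter has stood.

In this paper we study the histories of the field in bounded regions, rather than its individual modes. We prove that along a comoving world line these histories have a limiting distribution, the same for all states of finite energy (Theorem~\ref{thm:erg}). Unless $m^2=2H^2$, this distribution gives positive weight to the neighborhood of \emph{every} coarse-grained history (Theorem~\ref{thm:all}). So although \eqref{freeze} is correct, the conclusion drawn from it is not. What is true instead is a quantitative statement (Theorem~\ref{thm:rate}). For $m=0$, the frequency $P_n$ with which a local variable flips $n$ times within a time $T$ satisfies
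\be
\lim_{n\to\infty}\frac1n\log\log\frac1{P_n}
=2\pi\,\frac{K(\ee^{-HT})}{K(\sqrt{1-\ee^{-2HT}})}\,,
\en
where $K$ is the complete elliptic integral of the first kind, as a function of the modulus. For $HT\ll1$, each further flip multiplies $\log(1/P_n)$ by roughly $(8/HT)^2$.

We proceed as follows. Section~\ref{sec:problems} explains with a toy example why freezing does not settle the issue. Section~\ref{sec:model} defines the model. Section~\ref{sec:rec} establishes the recurrence of Boltzmann brains, and section~\ref{sec:rate} their rarity.

\section{Problems with the argument from freezing}\label{sec:problems}

\subsection{Simple modes and complex sums}

Consider the random function $\sum_{l\ge0}\xi_l\,\ee^{-lt}/l!$, with independent standard Gaussians $\xi_l$. Every term is monotone and freezes. But polynomials in $\ee^{-t}$ approximate every continuous function on $[0,T]$, so the sum has positive probability of following any prescribed curve to any prescribed accuracy. A curve with many oscillations requires enormous coefficients and is extremely improbable.

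In this example the lottery is held only once. In de Sitter space-time it is held over and over, because the expansion keeps bringing fresh modes to any given physical scale. This supply of modes is familiar from stochastic inflation \cite{SY}, and it is available however small the comoving volume of the universe may be.

\subsection{What counts as a brain}

Two views are distinguished in \cite{GST}. On the ``pessimistic'' view, a brain configuration is already a problem. On the ``optimistic'' view, only a functioning brain is. We take functioning to be a matter of what the field does at finite resolution. That is, we suppose that there are finitely many cells, a duration, and a tolerance such that a field whose cell averages follow a suitable history within that tolerance is a functioning brain. Conversely, we suppose that nothing functions as a brain unless some such variable switches back and forth several times.

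Our theorems concern only the field and do not depend on these suppositions. If functioning were instead defined by a property of the wave function, the theorems would not decide whether brains function, but neither would the simplicity of \eqref{freeze}.

\section{A Bohmian field theory in de Sitter space-time}\label{sec:model}

\subsection{Definition of the theory}

We use units with $\hbar=c=H=1$ and restore $H$ in the theorems. The metric is $\dd t^2-a^2\dd{\bf x}^2$ with $a=\ee^t$, and ${\bf x}$ ranges over a torus of side $L$. A prime denotes the derivative with respect to conformal time $\eta=-1/a$. The real field $\varphi$ has mass $m\ge0$; the case $m^2=2$ is equivalent to the conformally coupled massless field. We expand $a\varphi=\sum_\al y_\al e_\al$ in the real orthonormal Fourier basis, with wave numbers $k_\al\ge2\pi/L$. As is customary in cosmological perturbation theory, the homogeneous mode is omitted. The Schr\"odinger equation and the equation of motion are
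\begin{align}
\ii\,\pa_\eta\Psi&=\frac12\sum_\al\Big[-\pa_{y_\al}^2+(k_\al^2+m^2a^2)y_\al^2-\ii\frac{a'}{a}\big(\pa_{y_\al}y_\al+y_\al\pa_{y_\al}\big)\Big]\Psi\,,\label{schr}\\
y_\al'&=\pa_{y_\al}\im\log\Psi+\frac{a'}{a}y_\al\,.\label{guide}
\end{align}
For $m=0$ these are the equations of \cite{GST}.

Let $\nu=\sqrt{9/4-m^2}$, which lies in $[0,3/2]$ or is positive imaginary. In terms of Hankel functions, set
\be
M(z)=H^{(1)}_\nu(z)H^{(2)}_\nu(z)\,,\qquad u(z)=\sqrt{\pi zM(z)/2}\,,\qquad
\rho_\al=\frac{u(k_\al\ee^{-t})}{\sqrt{2k_\al}}\,.
\en
For $m=0$ we have $u(z)=\sqrt{1+z^{-2}}$, and for $m^2=2$ we have $u=1$. Up to a factor depending only on time, the Bunch-Davies state is
\be
\Psi_0=\prod_\al\exp\Big\{-\frac{y_\al^2}{4\rho_\al^2}+\frac{\ii}{2}\Big(\frac{\rho_\al'}{\rho_\al}-\frac{a'}{a}\Big)y_\al^2\Big\}\,.
\en
Following Tumulka \cite{T16} (see also \cite{LR}), we rescale the modes, $\xi_\al=y_\al/\rho_\al$, and write $\Psi=\Psi_0F(\xi)$. With $\pa_\al=\pa/\pa\xi_\al$ and $\hat N_\al=-\pa_\al^2+\xi_\al\pa_\al$, Equations \eqref{schr} and \eqref{guide} become
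\be\label{dyn}
\ii\,\pa_tF=\sum_\al\omega_\al\hat N_\al F\,,\qquad
\dot\xi_\al=2\omega_\al\im\frac{\pa_\al F}{F}\,,\qquad
\omega_\al=\frac{k_\al\ee^{-t}}{u(k_\al\ee^{-t})^2}\,.
\en

We take \eqref{dyn} as the definition of the theory. Here $F$ is a unit vector in the Fock space $L^2(\RR^\infty,\gamma)$, with $\gamma$ the product of standard Gaussian measures. The evolution is diagonal in the Hermite basis and conserves the occupation numbers $\bar n_\al=\|\pa_\al F\|^2$. We say that $F$ has \emph{finite energy} if
\be
\mathcal E=\sum_\al k_\al\bar n_\al<\infty\,.
\en
Such states are dense and may be arbitrarily entangled.

A \emph{Bohmian process} is a random path $\xi(t)$, $t\ge0$, whose coordinates are locally absolutely continuous and satisfy \eqref{dyn} for almost all $t$, and which has the quantum equilibrium distribution $|F_t|^2\gamma$ at every $t$. For the Bunch-Davies state, $F=1$, the $\xi_\al$ are constant, which for $m=0$ is \eqref{freeze}. In general, quantum equilibrium and the Cauchy-Schwarz inequality give
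\be\label{speed}
\EE|\dot\xi_\al|\le2\omega_\al\sqrt{\bar n_\al}\,.
\en
Bounds of this kind on the motion of field modes were used by Valentini \cite{Val}.

A Bohmian process exists for every state of finite energy. Indeed, if $g$ depends on finitely many coordinates and is bounded with bounded continuous derivatives, then
\be
\frac{\dd}{\dd t}\int g\,|F|^2\,\dd\gamma=\sum_\al2\omega_\al\int\pa_\al g\;\im(F^*\pa_\al F)\,\dd\gamma\,.
\en
For polynomials $F$ this follows by partial integration, and in general by approximation. The superposition principle of Ambrosio and Trevisan \cite[Thm.~7.1]{AT} says that a weakly continuous solution of such a continuity equation on $\RR^\infty$, with each velocity component integrable, is the family of marginals of a measure on integral curves. Joining finite time intervals gives the process. We do not need uniqueness, as our results hold for every Bohmian process.

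\subsection{The mode function}

\begin{lemma}\label{lem:u}
Let $\kappa=\min\{1,\frac32-\re\nu\}$, so that $\kappa=0$ only for $m=0$.
\begin{itemize}
\item[(i)] The function $u$ is holomorphic and has no zeros in $\re z>0$. If $m>3/2$, then $\re M>0$ there.
\item[(ii)] In each closed subsector of this half-plane, $|u(z)|\le C(1+|z|^{\kappa-1})$, and $u(z)=1+(4\nu^2-1)/(16z^2)+O(z^{-4})$ as $z\to\infty$.
\item[(iii)] For $z>0$ we have $z/u(z)^2\le C(1+z)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\nu=3/2$, (i) is explicit. For $0\le\nu<3/2$, the function $K_\nu(w)$ has no zeros in $|\arg w|<\pi$ \cite[\S15.7]{Watson}, and the two Hankel functions are multiples of $K_\nu(\mp\ii z)$.

For imaginary $\nu$, put $v(r)=H_\nu^{(1)}(r\ee^{\ii\theta})$ and $I(r)=\im(rv^*\pa_rv)$. Bessel's equation gives $\pa_rI=-r|v|^2\sin2\theta$. If $0<\theta<\pi/2$, then $I(\infty)=0$, so $I>0$. Now let $-\pi/2<\theta\le0$. Since $H^{(1)}_\nu\propto\ee^{\pi|\nu|}J_\nu-J_{-\nu}$, we have $v=c_+r^\nu+c_-r^{-\nu}+O(r^2)$ near $0$, with $|c_+/c_-|=\ee^{|\nu|(\pi-2\theta)}>1$. Hence $I(0)=|\nu|(|c_+|^2-|c_-|^2)>0$, and again $I>0$.

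Thus $H^{(1)}_\nu\ne0$ and $\im(z\pa_z\log H_\nu^{(1)})>0$ for $\re z>0$. By complex conjugation, $H^{(2)}_\nu\ne0$ and $\im(z\pa_z\log H_\nu^{(2)})<0$. By the Wronskian relation, the difference of the two logarithmic derivatives $z\pa_z\log H^{(1,2)}_\nu$ is $4\ii/(\pi M)$. So $\re M>0$.

Parts (ii) and (iii) follow from the standard expansions of the Hankel functions at $0$ and $\infty$. For (iii), note that as $z\downarrow0$, $M(z)$ diverges if $\nu$ is real, and stays away from $0$ if $\nu$ is imaginary because $|c_+|\ne|c_-|$.
\end{proof}

\subsection{Registers and episodes}

A \emph{register} is a nonzero real function in $L^2(\RR^3)$ with compact support. For $m=0$, where only differences of $\varphi$ are significant, we also require that its integral vanish. Fix registers $f=(f_1,\dots,f_N)$, a comoving position ${\bf x}_*$, and a duration $T>0$. Let $t_j=jT$. The $j$-th \emph{episode} is the curve in $\RR^N$ given by
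\be\label{episode}
X^j(\tau)=\int\dd^3x\;\ee^{3t_j}f\big(\ee^{t_j}({\bf x}-{\bf x}_*)\big)\,\varphi({\bf x},t_j+\tau)\,,\qquad0\le\tau\le T\,.
\en
So the registers have the same physical size at the start of every episode, and they are comoving during it. We discard the finitely many episodes in which they do not fit into the torus. We write $\|\cdot\|$ for the supremum norm on $C([0,T],\RR^N)$ and $\hat f({\bf p})=\int f\,\ee^{-\ii{\bf p}\cdot{\bf x}}\dd^3x$.

Call the registers \emph{independent} if $\hat f_1,\dots,\hat f_N$ are linearly independent on some sphere $|{\bf p}|=r>0$. Here is the main example. Let $\chi$ be the normalized indicator function of a cube, and let ${\bf x}_0,\dots,{\bf x}_N$ be distinct points. Then the cell averages relative to a reference cell,
\be\label{cells}
f_i=\chi(\cdot-{\bf x}_i)-\chi(\cdot-{\bf x}_0)\,,
\en
are independent, and so are the plain averages $\chi(\cdot-{\bf x}_i)$ for $m>0$. Indeed, $\hat\chi$ vanishes only on countably many planes, and the normalized Gram matrix of the $\ee^{-\ii{\bf p}\cdot{\bf x}_i}$ on the sphere of radius $r$ tends to the identity as $r\to\infty$. The cells may be as small and as numerous as we like.

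\section{Recurrence of Boltzmann brains}\label{sec:rec}

\subsection{The statistics of episodes}

Let $w_p(\tau)=\ee^{-\tau}u(p\,\ee^{-\tau})$, and let $X$ be the centered Gaussian process with
\be\label{cov}
\EE\,X_i(\tau)X_l(\tilde\tau)=\int\frac{\dd^3p}{2(2\pi)^3p}\,\hat f_i({\bf p})\hat f_l({\bf p})^*\,w_p(\tau)\,w_p(\tilde\tau)\,.
\en
By Lemma~\ref{lem:u}, $w_p$ is holomorphic in the strip $|\im\tau|<\pi/2$, and on compact subsets it is bounded by $C(1+p^{\kappa-1})$. So \eqref{cov} converges. Write $X$ as a white noise integral and expand the noise in an orthonormal basis. This gives a series of holomorphic functions that converges in mean square on compact subsets of the strip. Thus $X$ is almost surely holomorphic there. Let $\mu$ be its distribution in $C([0,T],\RR^N)$.

\begin{theorem}\label{thm:erg}
For every $m\ge0$, every $L>0$, every state of finite energy, and every Bohmian process, almost surely
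\be
\frac1J\sum_{j\le J}\delta_{X^j}\longrightarrow\mu\quad\text{weakly as }J\to\infty\,.
\en
\end{theorem}

We prove this in the next two subsections. Constants $C$ may depend on the state and the fixed parameters, but not on the episode.

\subsection{The Bunch-Davies state}\label{sec:BD}

Expanding \eqref{episode} in modes, we have
\be\label{series}
X^j(\tau)=\sum_\al c^j_\al(\tau)\,\xi_\al(t_j+\tau)\,.
\en
With ${\bf p}={\bf k}\,\ee^{-t_j}$, the coefficient $c^j_\al(\tau)$ equals $(L^3\ee^{3t_j}p)^{-1/2}w_p(\tau)$ times, up to sign, the real or imaginary part of $\ee^{-\ii{\bf k}\cdot{\bf x}_*}\hat f({\bf p})$. Put
\[
p_\al^j=k_\al\ee^{-t_j}\,,\qquad d_\al^j=\|c_\al^j\|+\|\pa_\tau c_\al^j\|\,.
\]
Let $\beta=\kappa$ if $m>0$ and $\beta=1$ if $m=0$, so that $0<\beta\le1$. Then
\be\label{sum}
\sum_\al(d^j_\al)^2\big[(p_\al^j)^{-\beta}+p_\al^j\big]\le C\,.
\en
Indeed, the terms with $p\le1$ are dominated by a Riemann sum for $\int_{p\le1}p^{\beta-3}\dd^3p$; for $m=0$ we use here that $\hat f=O(p)$. The terms with $p>1$ are dominated by $C\int|f|^2$, by Parseval's identity on the torus of side $L\ee^{t_j}$.

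Since $\xi_\al=\pa_\al+\pa_\al^*$ on $L^2(\gamma)$, every real linear combination $\sum_\al c_\al\xi_\al$ has second moment at most $4(1+\sum_\al\bar n_\al)\sum_\al c_\al^2$ under $|F_t|^2\gamma$. Also, $\|\cdot\|$ is dominated by the $H^1$ norm on $[0,T]$. Hence, for any set $\mathcal J$ of modes and any $t$,
\be\label{partial}
\EE\Big\|\sum_{\al\in\mathcal J}c_\al^j\,\xi_\al(t)\Big\|^2\le C\sum_{\al\in\mathcal J}(d_\al^j)^2\,.
\en

Now let $\xi$ have distribution $\gamma$ and set $Y^j=\sum_\al c_\al^j\xi_\al$. These are the episodes in the Bunch-Davies state. The covariance of $Y^j$ is the Riemann sum for \eqref{cov} with mesh $2\pi\ee^{-t_j}/L$. It converges to \eqref{cov}, since by \eqref{sum} small and large $p$ contribute uniformly little. The $Y^j$ are bounded in mean square in $H^1$ and hence tight. So their distributions converge to $\mu$.

Let $g$ be a bounded Lipschitz function on path space, and let $j<j'$. Remove from $Y^j$ the modes with $k>\ee^{(t_j+t_{j'})/2}$, and from $Y^{j'}$ all other modes. The two truncated curves are independent. By \eqref{sum} and \eqref{partial}, each removed part has mean square norm at most $C\ee^{-\beta T(j'-j)/2}$. Therefore
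\be\label{mixing}
\big|\mathrm{Cov}\big(g(Y^j),g(Y^{j'})\big)\big|\le C\ee^{-\beta T|j-j'|/4}\,.
\en

\subsection{General states}

By Lemma~\ref{lem:u}(iii), $\omega_\al\le C(1+k_\al\ee^{-t})$. For any $t_*\ge t_j$, \eqref{speed} and the Cauchy-Schwarz inequality give
\begin{align}
\EE\sum_\al d_\al^j\int_{t_j}^{t_*}|\dot\xi_\al|\,\dd t
&\le C\sum_\al d_\al^j\sqrt{\bar n_\al}\,(t_*-t_j+p_\al^j)\nonumber\\
&\le C(1+t_*-t_j)\Big[\mathcal E\sum_\al(d^j_\al)^2\,\frac{1+(p_\al^j)^2}{k_\al}\Big]^{1/2}\nonumber\\
&\le C(1+t_*-t_j)\,\ee^{-\beta t_j/2}\,.\label{drift}
\end{align}
In the last step we used \eqref{sum} together with $1/k\le Ck^{-\beta}=C\ee^{-\beta t_j}p^{-\beta}$ and $p^2/k=\ee^{-t_j}p$. In particular, \eqref{partial} and \eqref{drift} show that the series \eqref{series} converges in mean with respect to $\|\cdot\|$. So the episodes are well-defined continuous curves.

Group the episodes into blocks $I_q=\{j:q^3\le j<(q+1)^3\}$. For a given block, put $t_*=(q+1)^3T$ and $\Lambda=\ee^{q^3T/2}$, and define
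\[
Z^j=\sum_{k_\al>\Lambda}c_\al^j\,\xi_\al(t_*)\,,\qquad j\in I_q\,.
\]
By \eqref{drift}, \eqref{partial}, and \eqref{sum},
\be\label{XZ}
\EE\|X^j-Z^j\|\le Cq^2\ee^{-\beta q^3T/4}\,.
\en

The modes above $\Lambda$ are nearly in their vacuum. Let $\Pi$ be the projection onto functions that do not depend on them. Since $1-\Pi\le\sum_{k_\al>\Lambda}\hat N_\al$, we have $\|(1-\Pi)F_{t_*}\|_{L^2}^2\le\mathcal E/\Lambda$. If $h$ depends only on these modes and $|h|\le1$, then $\int h|\Pi F_{t_*}|^2\dd\gamma=\|\Pi F_{t_*}\|_{L^2}^2\int h\,\dd\gamma$. Hence
\be\label{TV}
\Big|\int h\,|F_{t_*}|^2\dd\gamma-\int h\,\dd\gamma\Big|\le3\sqrt{\mathcal E/\Lambda}\,.
\en

Let $G_q$ be the average of $g(X^j)$ over $I_q$, and let $\bar G_q$ be the average of $\EE g(Y^j)$. In $\EE(G_q-\bar G_q)^2$ we make three replacements. We replace $X^j$ by $Z^j$, using \eqref{XZ}. We replace the distribution of $\xi(t_*)$ by $\gamma$, using \eqref{TV}. And we restore the modes below $\Lambda$, using \eqref{partial} and \eqref{sum}. Each replacement costs at most $Cq^2\ee^{-\beta q^3T/4}$. What remains is the variance of the average of $g(Y^j)$, which by \eqref{mixing} is at most $C/|I_q|$. Thus
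\[
\EE(G_q-\bar G_q)^2\le C/q^2\,.
\]
This is summable, so almost surely $G_q-\bar G_q\to0$, and therefore $G_q\to\int g\,\dd\mu$. Since $g$ is bounded and $|I_q|/q^3\to0$, also $J^{-1}\sum_{j\le J}g(X^j)\to\int g\,\dd\mu$. Countably many bounded Lipschitz functions determine weak convergence on a separable metric space. This proves Theorem~\ref{thm:erg}.\qed

\subsection{Every history occurs}

\begin{theorem}\label{thm:all}
In the situation of Theorem~\ref{thm:erg}, let the registers be independent. Then the following statements hold almost surely.
\begin{itemize}
\item[(a)] For every $v\in\RR^N$ and $\varepsilon>0$, the episodes with $|X^j(0)-v|<\varepsilon$ have positive lower frequency.
\item[(b)] If $m^2\ne2H^2$, then for every continuous $h:[0,T]\to\RR^N$ and every $\varepsilon>0$, the episodes with $\|X^j-h\|<\varepsilon$ have positive lower frequency.
\item[(c)] If $m^2=2H^2$, then $\sup_\tau|X^j(\tau)-\ee^{-H\tau}X^j(0)|\to0$ as $j\to\infty$.
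\end{itemize}
\end{theorem}

The key is that $X$ obeys no linear relation. The argument is of the kind used in Wiener's Tauberian theory.

\begin{lemma}\label{lem:nondeg}
Let $m^2\ne2$, let the registers be independent, and let $\lambda_1,\dots,\lambda_N$ be real distributions supported in $[0,T]$. If $\sum_i\lambda_i(X_i)=0$ almost surely, then all $\lambda_i$ vanish.
\end{lemma}

\begin{proof}
Put $U_i(r)=\lambda_i(w_r)$, a real-analytic function of $r>0$. By \eqref{cov}, $\sum_i\hat f_i({\bf p})U_i(p)=0$ for all ${\bf p}\ne0$. The Gram determinant of the $\hat f_i$ on the sphere of radius $r$ is continuous in $r$, so it is nonzero on an interval. There, and hence everywhere, all $U_i$ vanish.

Fix $i$ and let $\lambda=\ee^{-\tau}\lambda_i$, so that $\lambda$ annihilates $\tau\mapsto u(r\ee^{-\tau})$ for all $r$. Letting $r\to\infty$ gives $\lambda(1)=0$. So $\lambda*v=0$, where $v(x)=u(\ee^x)-1$. Equivalently,
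\[
(\ee^{3x/2}\lambda)*(\ee^{3x/2}v)=0\,.
\]
By Lemma~\ref{lem:u}(ii), $v=O(\ee^{-2x})$ at $+\infty$ and $v=O(\ee^{-x})$ at $-\infty$, and $v\not\equiv0$ because $\nu^2\ne1/4$. Thus the second factor is integrable, and its Fourier transform is nonzero on an interval. The Fourier transform of the first factor is entire and vanishes on that interval. So $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:erg}, almost surely every open set is visited with lower frequency at least its $\mu$-measure. Since $w_p(0)>0$, the Gaussian vector $X(0)$ is nondegenerate, which gives (a).

The support of a centered Gaussian measure on a separable Banach space is a closed linear subspace \cite{Bog}. If the support of $\mu$ were a proper subspace, a nonzero vector of signed measures on $[0,T]$ would annihilate it, contrary to Lemma~\ref{lem:nondeg}. This gives (b).

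If $m^2=2$, then $c^j_\al(\tau)=\ee^{-\tau}c^j_\al(0)$. By \eqref{drift} with $t_*=t_j+T$, the supremum in (c) has expectation at most $C\ee^{-\beta t_j/2}$, which is summable.
\end{proof}

So the model has infinitely many Boltzmann brains on both views of section~\ref{sec:problems}. This holds in particular for the massless field in the Bunch-Davies state, where \eqref{freeze} is exact. It requires neither a large 3-space nor a weighting by volume, since one world line suffices. The conclusion of \cite{GST} survives only for the conformal mass, and there only on the optimistic view.

As a side remark, some condition like independence is needed. Equation~\eqref{freeze} implies the local relation $(1-\eta^2\nabla^2)\varphi'=-\eta\nabla^2\varphi$, so the histories of registers $f$ and $\nabla^2f$ cannot be prescribed separately. The theorem shows that this relation leaves no trace in the averages \eqref{cells}, however fine the cells.

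\section{Suppression of Boltzmann brains}\label{sec:rate}

\subsection{The frequency of flips}

Consider a single register $f$, and let $\sigma^2=\EE X(0)^2$ be its vacuum variance. For a curve $h$, define
\be
D_n(h)=\sup_{\pm}\ \sup_{0\le\tau_0<\dots<\tau_n\le T}\ \min_l\ \pm(-1)^lh(\tau_l)\,.
\en
Thus $D_n(h)>A$ means that $h$ flips $n$ times between values above $A$ and values below $-A$. For $A>0$ and $n\ge1$, put $P_n=\mu(D_n>A)$. Since $D_n$ is continuous, Theorem~\ref{thm:erg} shows that, for all but countably many $A$, $P_n$ is almost surely the frequency of episodes with $n$ flips. For the remaining $A$, the lower and upper frequencies lie between $P_n$ and its left limit in $A$.

\begin{theorem}\label{thm:rate}
\begin{itemize}
\item[(a)] If $m=0$ or $m>3H/2$, and $HT\le1$, then
\be\label{explicit}
P_n\le\sqrt2\,\exp\Big\{-\frac{A^2}{12000\,\sigma^2}\Big(\frac2{HT}\Big)^{2n}\Big\}\,.
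\en
For the other masses the same holds with $12000$ replaced by a constant depending on $m/H$ and $f$.
\item[(b)] If $m^2\ne2H^2$, then the conditional variance $\sigma_n^2$ of $X^{(n)}(0)$ given $X(0),\dots,X^{(n-1)}(0)$ is positive, and
\be\label{short}
\lim_{T\to0}T^{2n}\log\frac1{P_n}=\frac{(n!\,2^{2n-1}A)^2}{2\sigma_n^2}\,.
\en
\item[(c)] Let $R(b)=\exp\{\pi K(b)/K(\sqrt{1-b^2})\}$. If $m=0$ and $\hat f$ does not vanish identically on any sphere $|{\bf p}|=r>0$, then for all $T>0$ and $A>0$,
\be\label{long}
\lim_{n\to\infty}\frac1n\log\log\frac1{P_n}=2\log R(\ee^{-HT})\,.
\en
For every mass and register, the lower limit is at least the right-hand side.
\end{itemize}
\end{theorem}

The hypothesis in (c) holds for the registers \eqref{cells}, whose transforms vanish only on countably many planes. The limit \eqref{long} depends neither on the amplitude nor on the register, and $R(\ee^{-HT})\sim8/(HT)$ as $T\to0$. Related ``overcrowding'' estimates are known for the zeros of Gaussian processes \cite{Kri,Priya}. Here it is the prescribed amplitude that makes the decay doubly exponential.

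For one register we may write, with a real Brownian motion $\mathcal B$,
\be\label{radial}
X(\tau)=\int_0^\infty w_r(\tau)\sqrt{W(r)}\,\dd\mathcal B_r\,,\qquad
W(r)=\frac{r}{2(2\pi)^3}\int_{S^2}|\hat f(r{\bf n})|^2\,\dd{\bf n}\,.
\en
We use two standard facts about centered Gaussian measures on separable Banach spaces \cite{Bog}. By Fernique's theorem, the norm exceeds $y$ with probability at most $C\ee^{-cy^2}$. And if $h$ has finite Cameron-Martin norm $|h|_\mu$, then for every $\delta>0$,
\be\label{CM}
\PP(\|X-h\|<\delta)\ge\ee^{-|h|_\mu^2/2}\,\PP(\|X\|<\delta)>0\,.
\en
By \eqref{radial}, a curve $h=\int w_r\,g(r)\,\dd r$ has $|h|_\mu^2\le\int g^2/W\,\dd r$.

\subsection{An explicit bound}

We prove (a). Suppose that $X$ flips at $\tau_0<\dots<\tau_n$. Its divided difference is
\[
X[\tau_0,\dots,\tau_n]=\sum_l\frac{X(\tau_l)}{\prod_{i\ne l}(\tau_l-\tau_i)}\,,
\]
and all terms have the same sign. Apply the same formula to the Chebyshev polynomial $\mathcal T_n(2\tau/T-1)$, which is bounded by $1$ and has leading coefficient $2^{2n-1}T^{-n}$. This shows that $\sum_l\prod_{i\ne l}|\tau_l-\tau_i|^{-1}\ge2^{2n-1}T^{-n}$. Hence
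\be\label{cheb}
\big|X[\tau_0,\dots,\tau_n]\big|>2^{2n-1}A\,T^{-n}\,.
\en

On the other hand, the divided difference equals $(2\pi\ii)^{-1}\oint X(\tau)\prod_l(\tau-\tau_l)^{-1}\dd\tau$. We integrate over the circle of radius $1$ about $T/2$, on which $|\tau-\tau_l|\ge1/2$. If $Q^2$ is the mean of $|X|^2$ over this circle, then the divided difference is at most $2^{n+1}Q$ in modulus. So $Q>(A/4)(2/T)^n$.

Now $Q^2/\EE Q^2$ is a convex combination of squares of standard Gaussians. By Jensen's inequality, $\EE\exp(Q^2/4\EE Q^2)\le\sqrt2$. Therefore
\be
P_n\le\sqrt2\,\exp\big\{-A^2(2/T)^{2n}/(64\,\EE Q^2)\big\}\,.
\en

It remains to bound $\EE|X(\tau)|^2=\int|w_r(\tau)|^2W(r)\,\dd r$ on the circle, where $\re\tau\ge-1$ and $|\im\tau|\le1$. For $m=0$,
\[
|w_r(\tau)|^2=|\ee^{-2\tau}+r^{-2}|\le\ee^2\,w_r(0)^2\,.
\]
For $m>3/2$, the function $M$ maps the right half-plane into itself, so by the Schwarz-Pick lemma it does not increase distances in the metric $|\dd z|/\re z$. This metric dominates $|\dd\log|z||$. The distance from $r$ to $r\ee^{-\tau}$ is at most $|\re\tau|+\log\tan(\frac\pi4+\frac12)$. Hence
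\[
|w_r(\tau)|^2\le\ee^{-3\re\tau+|\re\tau|}\tan\big(\tfrac\pi4+\tfrac12\big)\,w_r(0)^2\le187\,w_r(0)^2\,.
\]
In both cases $64\,\EE Q^2\le12000\,\sigma^2$. For the other masses, $\EE Q^2$ is bounded uniformly in $T\le1$ by Lemma~\ref{lem:u}.\qed

\subsection{Short episodes}

We prove (b). By Lemma~\ref{lem:nondeg}, the covariance matrix $\Sigma$ of $X(0),\dots,X^{(n)}(0)$ is invertible, so $\sigma_n^2=1/(\Sigma^{-1})_{nn}>0$. Let $\Theta=n!\,2^{2n-1}AT^{-n}$, and let $\|\cdot\|_*$ be the $C^{n+1}$ norm on $[0,1]$.

If $X$ flips $n$ times, then by \eqref{cheb} and the mean value theorem $|X^{(n)}|>\Theta$ somewhere in $[0,T]$. By Rolle's theorem, each $X^{(l)}$ with $l<n$ vanishes somewhere in $[0,T]$, so $|X^{(l)}(0)|\le T\|X\|_*$. Let $Z$ be the residual of $X^{(n)}(0)$ after linear regression on the lower derivatives at $0$. It is Gaussian with variance $\sigma_n^2$, and we have found that $|Z|\ge\Theta-CT\|X\|_*$. Thus, for $0<\varepsilon<1$,
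\[
P_n\le\PP\big(|Z|\ge(1-\varepsilon)\Theta\big)+\PP\big(\|X\|_*\ge\varepsilon\Theta/(CT)\big)\,.
\]
By Fernique's theorem the second term is negligible as $T\to0$. This proves ``$\ge$'' in \eqref{short}, for the lower limit.

Conversely, let ${\bf v}$ be the vector of derivatives at $0$, of orders $0$ to $n$, of the polynomial $(1+2\varepsilon)A\,\mathcal T_n(2\tau/T-1)$. Its last entry is $(1+2\varepsilon)\Theta$, and the others are $O(T^{1-n})$. Let $h$ be the conditional mean of $X$ given that its derivatives at $0$ equal ${\bf v}$. Then
\[
|h|_\mu^2={\bf v}\cdot\Sigma^{-1}{\bf v}=(1+2\varepsilon)^2\,\frac{\Theta^2}{\sigma_n^2}\,\big(1+O(T)\big)\,,\qquad\|h\|_*=O(T^{-n})\,.
\]
By Taylor's theorem, $h$ differs from the polynomial by $O(T)$ on $[0,T]$. So $D_n(h)>(1+\varepsilon)A$ for small $T$. Now \eqref{CM} gives
\[
P_n\ge\ee^{-|h|_\mu^2/2}\,\PP\big(\sup\nolimits_{[0,1]}|X|<\varepsilon A\big)\,.
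\]
Letting $T\to0$ and then $\varepsilon\to0$ completes the proof.\qed

\subsection{Many flips}

We prove (c), using a classical result of Zolotarev \cite[\S\S50--51]{Akh}, with the bounds given in \cite[\S3]{BT}. For $0<b<1$ and $n\ge1$ there is a product
\[
B_n(s)=\prod_{l=1}^n\frac{s-q_l}{s+q_l}\,,\qquad b<q_l<1\,,
\]
that attains its maximum modulus $\delta_n(b)$ on $[b,1]$ at $n+1$ points with alternating signs, and
\be\label{zol}
R(b)^{-n}\le\delta_n(b)\le2R(b)^{-n}\,.
\en
Note that $|B_n|\le1$ in the right half-plane, with equality on the imaginary axis. From now on $b=\ee^{-T}$.

\medskip\noindent\emph{Upper bound on $P_n$.} As a function of $s=\ee^{-\tau}$, $X$ is holomorphic in $\re s>0$, for every mass. For $0<\varepsilon<b$, the map $\Phi(s)=(s-\varepsilon)/(1-\varepsilon s)$ takes the disc $\Omega$ with diameter $(\varepsilon,1/\varepsilon)$ onto the right half-plane, and $[b,1]$ onto $[\Phi(b),1]$. Let $X_\Omega$ be the maximum of $|X|$ on the closed disc, and let $B_{n-1}$ be the product belonging to $\Phi(b)$.

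Suppose that $X$ flips $n$ times and that $2X_\Omega\,\delta_{n-1}(\Phi(b))<A$. Then $X-2X_\Omega\,B_{n-1}\circ\Phi$ alternates in sign at $n+1$ points, so it has at least $n$ zeros in $\Omega$. By Rouch\'e's theorem it has exactly $n-1$, a contradiction. So $n$ flips require $X_\Omega\ge A\,R(\Phi(b))^{n-1}/4$, and Fernique's theorem gives
\[
P_n\le C\exp\{-c\,R(\Phi(b))^{2n}\}\,.
\]
Since $\Phi(b)\to b$ as $\varepsilon\to0$, the lower limit in \eqref{long} is at least $2\log R(b)$.

\medskip\noindent\emph{Lower bound on $P_n$.} Let $m=0$. With $x=\ee^{-2\tau}\in[b^2,1]$ and $\lambda=r^{-2}$, we have $w_r(\tau)=\sqrt{x+\lambda}$. We shall represent a multiple of $B_n$ as a superposition of these functions, with a weight that is only polynomially large in $n$. Constants may depend on $\varepsilon$, but not on $n$.

Fix $\varepsilon>0$. The function $W$ is entire and, by hypothesis, positive for $r>0$. So there is an integer $\ell\ge1$ with $W(r)\ge cr^{4\ell-4}$ for $0<r\le\varepsilon^{-1/2}$. Let $B_n$ belong to $b_\varepsilon=\sqrt{(b^2+\varepsilon)/(1+\varepsilon)}$, and define
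\be
h(x)=B_n\Big(\frac{\zeta}{\sqrt{1+\varepsilon}}\Big)\Big(\frac{\zeta}{(1+\zeta)^2}\Big)^{2\ell+4}\,,\qquad\zeta=\sqrt{x+\varepsilon}\,.
\en
By \eqref{zol}, regarding $h$ as a function of $\tau$,
\be\label{Dh}
D_n(h)\ge c\,R(b_\varepsilon)^{-n}\,.
\en

The function $h$ is holomorphic off the cut $(-\infty,-\varepsilon]$, continuous up to either side of it, and $O(|x|^{-\ell-2})$ at infinity. Put $\psi(\lambda)=-\pi^{-1}\im h(-\lambda+\ii0)$, which vanishes for $\lambda\le\varepsilon$. Cauchy's theorem gives
\be\label{cauchy}
h(x)=\int\frac{\psi(\lambda)}{x+\lambda}\,\dd\lambda\,,\qquad\int\lambda^i\psi(\lambda)\,\dd\lambda=0\quad(0\le i<\ell)\,.
\en
On the imaginary axis, $s\pa_s\log B_n=\sum_l2q_ls/(s^2-q_l^2)$ and its $s\pa_s$-derivative are $O(n)$. So $|(s\pa_s)^iB_n|\le Cn^2$ there for $i\le2$. Since $\zeta$ is imaginary on the cut, it follows that $\psi$ is $C^2$ and
\be\label{psibound}
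|\psi^{(i)}(\lambda)|\le Cn^2(1+\lambda)^{-\ell-2}\qquad(i\le2)\,.
\en
By partial integration, $\psi'$ and $\psi''$ also have vanishing moments of order less than $\ell$.

Now take the Abel transform $V(\lambda)=\int_0^\lambda(\lambda-y)^{-1/2}\psi(y)\,\dd y$. It is $C^2$ and vanishes for $\lambda\le\varepsilon$, and $V^{(i)}$ is the Abel transform of $\psi^{(i)}$. We claim that
\be\label{Vbound}
|V^{(i)}(\lambda)|\le Cn^2\lambda^{-\ell-1/2}\qquad(i\le2)\,.
\en
By \eqref{psibound}, this is clear for bounded $\lambda$ and for the contribution of $y>\lambda/2$. For $y<\lambda/2$, expand $(\lambda-y)^{-1/2}$ in powers of $y$ up to order $\ell-1$. The remainder is $O(y^\ell\lambda^{-\ell-1/2})$ and contributes $O(n^2\lambda^{-\ell-1/2})$. Because the moments vanish, each power can be integrated over $y>\lambda/2$ instead, with the opposite sign, and so contributes $O(n^2\lambda^{-\ell-3/2})$. This proves \eqref{Vbound}.

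Since $\int_y^\infty(\lambda-y)^{-1/2}(x+\lambda)^{-3/2}\dd\lambda=2/(x+y)$, Equation~\eqref{cauchy} and two partial integrations yield
\[
h(x)=\frac12\int\frac{V(\lambda)}{(x+\lambda)^{3/2}}\,\dd\lambda=-2\int V''(\lambda)\sqrt{x+\lambda}\;\dd\lambda=\int w_r\,g(r)\,\dd r\,,
\]
with $g(r)=-4r^{-3}V''(r^{-2})$. This $g$ vanishes for $r>\varepsilon^{-1/2}$, and $|g(r)|\le Cn^2r^{2\ell-2}$ by \eqref{Vbound}. Hence $|h|_\mu^2\le\int g^2/W\,\dd r\le Cn^4$.

By \eqref{Dh}, a multiple $\tilde h$ of $h$ has $D_n(\tilde h)\ge2A$ and $|\tilde h|^2_\mu\le Cn^4R(b_\varepsilon)^{2n}$. Every curve at distance less than $A$ from $\tilde h$ flips $n$ times. So \eqref{CM} gives
\[
P_n\ge c\exp\{-Cn^4R(b_\varepsilon)^{2n}\}\,.
\]
Since $b_\varepsilon\to b$ as $\varepsilon\to0$, this proves \eqref{long}.\qed

\subsection{What remains of the Bohmian solution}

The observed cosmological constant corresponds to $H^{-1}>5\times10^{17}$~s. Take $T=1$~s and $A=\sigma$. Then $2/HT>10^{18}$, and \eqref{explicit} gives
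\be
P_4<\exp(-10^{139})\,,
\en
for the massless field and for every field with $m>3H/2$, whatever the register. Every further flip multiplies the exponent in \eqref{explicit} by more than $10^{36}$. For comparison, the de Sitter entropy is $S\approx3\times10^{122}$, and the nucleation and decay rates considered by De Simone et al.\ \cite{DeS} range from $\exp(-10^{120})$ to $\exp(-10^{16})$.

These numbers refer to comoving registers. One may prefer a register of fixed physical size, through which the frozen pattern slowly drifts. If its profile $f$ is smooth, this replaces $\hat f({\bf p})$ by $\hat f({\bf p}\,\ee^{-\tau})$ in the coefficients $c_\al^j$. The estimate \eqref{sum} and the proof of Theorem~\ref{thm:erg} are unaffected, and the limit process has smooth paths. So \eqref{cheb} and Fernique's theorem still give $P_n\le C_n\exp\{-c_nA^2(HT)^{-2n}\}$ for $HT\le1$, with constants depending on the mass and the profile. We make no such claim for sharp-edged cells of fixed size.

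In an eternal de Sitter space-time, any positive rate leads to infinitely many Boltzmann brains. The size of the rate matters if the vacuum can decay. With the scale-factor cutoff, the usual requirement is roughly that the vacuum decay faster than it produces brains \cite{DeS,BFY}, and it has been argued that de Sitter vacua decay in a time shorter than $\ee^S$ \cite{KKLT}. These two premises are not theorems. If they are granted, the suppression we have found is more than enough for brains that need a few flips per second. It offers nothing on the pessimistic view, since $X(0)$ simply has the Born distribution.

Finally, our results concern a free field on a fixed background with the foliation $t=\mathrm{const}$. Interactions, or the back reaction of such large fluctuations on the metric, may change both the upper and the lower bounds.

\section{Concluding Remark}

Bohmian mechanics does give a definite answer to the question of what happens in the de Sitter vacuum, but the answer cannot be read off from the individual modes. Apart from the conformal case, everything that can be described by finitely many cell averages happens, and happens infinitely often. What freezing achieves is to make each additional step of a rapid process multiply the exponent of its improbability by a factor of order $(HT)^{-2}$.

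\begin{thebibliography}{99}

\bibitem{DKS} L. Dyson, M. Kleban, and L. Susskind: Disturbing implications of a cosmological constant. \textit{JHEP} \textbf{10}, 011 (2002).

\bibitem{BCP} K. K. Boddy, S. M. Carroll, and J. Pollack: De Sitter space without dynamical quantum fluctuations. arXiv:1405.0298; Why Boltzmann brains don't fluctuate into existence from the de Sitter vacuum. arXiv:1505.02780.

\bibitem{Lloyd} S. Lloyd: Decoherent histories approach to the cosmological measure problem. arXiv:1608.05672.

\bibitem{Bohm} D. Bohm: A suggested interpretation of the quantum theory in terms of ``hidden'' variables, I and II. \textit{Phys. Rev.} \textbf{85}, 166--193 (1952).

\bibitem{GST} S. Goldstein, W. Struyve, and R. Tumulka: The Bohmian approach to the problems of cosmological quantum fluctuations. arXiv:1508.01017.

\bibitem{HAM} B. J. Hiley and A. H. Aziz Mufti: The ontological interpretation of quantum field theory applied in a cosmological context. \textit{Fundamental Theories of Physics} \textbf{73}, 141--156. Kluwer (1995).

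\bibitem{PSS} N. Pinto-Neto, G. Santos, and W. Struyve: Quantum-to-classical transition of primordial cosmological perturbations in de Broglie-Bohm quantum theory. \textit{Phys. Rev. D} \textbf{85}, 083506 (2012).

\bibitem{Rys} W. Ryssens: \textit{On the Quantum-to-Classical Transition of Primordial Perturbations.} Master thesis, KU Leuven (2012).

\bibitem{T16} R. Tumulka: Long-time asymptotics of a Bohmian scalar quantum field in de Sitter space-time. \textit{Gen. Rel. Grav.} \textbf{48}, 2 (2016).

\bibitem{T18} R. Tumulka: The problem of Boltzmann brains and how Bohmian mechanics helps solve it. arXiv:1812.01909.

\bibitem{SY} A. A. Starobinsky and J. Yokoyama: Equilibrium state of a self-interacting scalar field in the de Sitter background. \textit{Phys. Rev. D} \textbf{50}, 6357 (1994).

\bibitem{LR} H. R. Lewis and W. B. Riesenfeld: An exact quantum theory of the time-dependent harmonic oscillator and of a charged particle in a time-dependent electromagnetic field. \textit{J. Math. Phys.} \textbf{10}, 1458 (1969).

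\bibitem{Val} A. Valentini: De Broglie-Bohm prediction of quantum violations for cosmological super-Hubble modes. arXiv:0804.4656.

\bibitem{AT} L. Ambrosio and D. Trevisan: Well-posedness of Lagrangian flows and continuity equations in metric measure spaces. \textit{Anal. PDE} \textbf{7}, 1179 (2014).

\bibitem{Watson} G. N. Watson: \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press (1944).

\bibitem{Bog} V. I. Bogachev: \textit{Gaussian Measures.} American Mathematical Society (1998).

\bibitem{Kri} M. Krishnapur: Overcrowding estimates for zeroes of planar and hyperbolic Gaussian analytic functions. arXiv:math/0510588.

\bibitem{Priya} L. Priya: Overcrowding estimates for zero count and nodal length of stationary Gaussian processes. arXiv:2012.10857.

\bibitem{Akh} N. I. Akhiezer: \textit{Elements of the Theory of Elliptic Functions.} American Mathematical Society (1990).

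\bibitem{BT} B. Beckermann and A. Townsend: On the singular values of matrices with displacement structure. \textit{SIAM J. Matrix Anal. Appl.} \textbf{38}, 1227 (2017).

\bibitem{DeS} A. De Simone, A. H. Guth, A. Linde, M. Noorbala, M. P. Salem, and A. Vilenkin: Boltzmann brains and the scale-factor cutoff measure of the multiverse. \textit{Phys. Rev. D} \textbf{82}, 063520 (2010).

\bibitem{BFY} R. Bousso, B. Freivogel, and I-S. Yang: Properties of the scale factor measure. \textit{Phys. Rev. D} \textbf{79}, 063513 (2009).

\bibitem{KKLT} S. Kachru, R. Kallosh, A. Linde, and S. P. Trivedi: De Sitter vacua in string theory. \textit{Phys. Rev. D} \textbf{68}, 046005 (2003).

\end{thebibliography}

\end{document}
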